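\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Ill-posedness for generalized \\ Korteweg--de Vries equations below $H^{-3/4}(\R)$}
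\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the well-posedness of the KdV equation in $H^s(\R)$, $-1\le s<-\frac34$, can be destroyed by a perturbation whose coefficients are smooth, arbitrarily small, and decay like $|x|^{-1}\log^2|x|$. The perturbed equation is well-posed for $s>-\frac34$ and obeys a-priori and local smoothing estimates in $H^{-1}$. Nevertheless, it has two distinct solutions with the same initial data. Each is a limit of smooth solutions whose data converge strongly in $H^s$ for every $s<-\frac34$.

The proof uses an infinite relay of wave packets. Each packet amplifies a small signal by parametric resonance and hands it to a packet of lower frequency.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Cauchy problem for real solutions of the Korteweg--de Vries equation
\begin{equation}
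\partial_t u=-u'''+6uu'
\tag{KdV}\label{KdV}
\end{equation}
on the line has two thresholds. (Primes denote derivatives in $x$.) For $s\ge-\frac34$, it can be solved in $H^s$ by iteration \cite{Bourgain,KPV96,CCT,Guo,Kishimoto}. For $-1\le s<-\frac34$, the data-to-solution map is not uniformly continuous on bounded sets \cite{CCT}, but Killip and Vi\c{s}an \cite{KV} proved that it is continuous. For $s<-1$, continuity fails as well \cite{Molinet}.

The result of \cite{KV}, like its predecessor on the circle \cite{KT}, rests on complete integrability. Since \eqref{KdV} is an idealized model, one would like to know whether well-posedness in the range $-1\le s<-\frac34$ survives small imperfections of the medium. With this question in view, Ifrim and Laurens \cite{IL} studied the family
\begin{equation}
\partial_t u=-u'''+6uu'+(a_1u')'+a_2u^2+a_3u'+a_4u ,
\tag{gKdV}\label{gKdV}
\end{equation}
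where $a_j=a_j(t,x)$. They established local-in-time a-priori and local smoothing estimates in $H^{-1}$ when the $a_j$ and $a_j'$ are $O(\jx^{-2})$, with a small constant for $j\le3$. Here $\jx=(1+x^2)^{1/2}$. Their estimates exclude norm inflation, but say nothing about uniqueness or continuous dependence.

We will show that for slowly decaying coefficients the answer is negative, throughout the range $s<-\frac34$, even though the a-priori estimates persist. It is convenient to work with the equation
\begin{equation}
\partial_tu=-u'''+6\beta(x)uu'+a(t,x)u^2+V(t,x)u ,
\label{eq}
\end{equation}
which takes the form \eqref{gKdV} in the unknown $\beta u$. We call smooth real coefficients \emph{admissible} if
\begin{equation}
|\beta-1|\le\tfrac12,\qquad |\partial_x^j\beta'|\lesssim_j\jx^{-\frac9{10}},\qquad
|\partial_{t,x}^\alpha a|\lesssim_\alpha\jx^{-2},\qquad |\partial_{t,x}^\alpha V|\lesssim_\alpha1
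\label{adm}
\end{equation}
for all $j$ and $\alpha$. A \emph{smooth solution} is one in $C_tH^\infty$. Our main result is the following.

\begin{theorem}[Ill-posedness]\label{t:main}
For each $\epsilon\in(0,1)$ there are admissible coefficients, with $a$ and $V$ Schwartz functions on $\R^2$ and $\beta(x)\to1$ as $|x|\to\infty$, that satisfy
\begin{equation}
\begin{aligned}
|\partial_x^j(\beta-1)|&\le C_j\,\epsilon\,\big(\jx^{-1}\log^2(2+|x|)\big)^j&&\text{for } j\ge0,\\
|\partial_{t,x}^\alpha a|+|\partial_{t,x}^\alpha V|&\le\epsilon\jx^{-1/\epsilon}&&\text{for }|\alpha|\le1/\epsilon,
\end{aligned}
\label{small}
\end{equation}
with absolute constants $C_j$, and for which the following holds. There exist $T>0$, initial data $u_0$ with $\norm{u_0}_{H^{-1}}\le\epsilon$, and two sequences $U_k^+,U_k^-$ of smooth solutions to \eqref{eq} on $[0,T]$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
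\item $U_k^\pm(0)\to u_0$ strongly in $H^s(\R)$ for every $s<-\frac34$.
\item $U_k^\pm(t)\rightharpoonup U^\pm(t)$ in $H^{-1}$ for every $t\in[0,T]$. The limits are weakly continuous in $H^{-1}$, belong to $L^2_{\rm loc}([0,T]\times\R)$, and are distributional solutions to \eqref{eq} with $U^\pm(0)=u_0$.
\item $U^+(t_j)\ne U^-(t_j)$ along a sequence $t_j\downarrow0$.
\end{enumerate}
In particular, for any $s<-\frac34$ and $T'\in(0,T]$, the data-to-solution map has no extension that is continuous at $u_0$ from $H^s$ into $\mathcal D'((0,T')\times\R)$.
\end{theorem}

The next two results show that the exponent $-\frac34$ is sharp, and that the ill-posedness is not caused by growth of the $H^{-1}$ norm.

\begin{theorem}[Local well-posedness]\label{t:lwp}
For admissible coefficients and $s>-\frac34$, the equation \eqref{eq} is locally well-posed in $H^s(\R)$, with a locally Lipschitz data-to-solution map. The time of existence depends on the data only through their $H^{\min\{s,0\}}$ norm.
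\end{theorem}

\begin{theorem}[A-priori estimates]\label{t:ap}
For admissible coefficients and $A>0$, there exist $C>0$ and $T\in(0,1]$ with the following property. For any $t_0\in\R$ and $u(t_0)\in H^\infty$ with $\norm{u(t_0)}_{H^{-1}}\le A$, the smooth solution to \eqref{eq} exists on $I=[t_0,t_0+T]$, and
\begin{equation}
\sup_{t\in I}\norm{u(t)}_{H^s}+\sup_{x_0\in\R}\norm{u}_{L^2(I;H^{s+1}(x_0,x_0+1))}\le C\norm{u(t_0)}_{H^s}\quad\text{for }s=-1,0 .
\label{ap}
\end{equation}
\end{theorem}

Returning to the family \eqref{gKdV}, we obtain:

\begin{corollary}\label{t:cor}
For each $\epsilon>0$ there are smooth coefficients, bounded with all their derivatives and satisfying
\[
|a_j(t,x)|+|\partial_xa_j(t,x)|\le\epsilon\jx^{-1}\log^2(2+|x|)\quad\text{for }j=1,2,3,4,
\]
for which \eqref{gKdV} obeys \eqref{ap}, is locally well-posed in $H^s$ for every $s>-\frac34$, and is ill-posed in the sense of Theorem~\ref{t:main} for every $s<-\frac34$.
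\end{corollary}

\begin{remark}
The amplification in our construction is exponential in the total variation of $\beta$, so it requires $\beta'\notin L^1$. The rate in \eqref{small} misses integrability only by logarithms. We make no claim about coefficients that decay as fast as those of \cite{IL}, nor about the endpoint $s=-\frac34$. The time dependence of $a$ and $V$ is used in the proof, and we do not know an autonomous example.
\end{remark}

Equations of KdV type with variable coefficients arise, for instance, for waves over an uneven bottom \cite{Israwi}. Their well-posedness is known at high regularity \cite{CKS} and in $H^s$ for $s>\frac12$ \cite{MTZ}. They can be ill-posed at every regularity because of anti-diffusion \cite{Akhunov}, an effect that Theorem~\ref{t:lwp} excludes here. Well-posedness in $H^{-1}$ holds for perturbations of suitable background solutions to \eqref{KdV} \cite{Laurens}, where integrability is still available. The recent approach of \cite{CCR} dispenses with integrability and reaches the $H^{-1}$ scale in certain Fourier--Lebesgue spaces, but in $H^s$ it is limited to $s>-\frac34$.

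Non-uniqueness is known for very rough generalized solutions of periodic KdV-type equations \cite{Christ,GMPR}. For \eqref{KdV} itself this coexists with a continuous flow, which selects the limits of smooth solutions. On the line, that flow has recently been characterized intrinsically in $C_tH^{-1}$ by Ouyang \cite{Ouyang}. Theorem~\ref{t:main} is of a different nature: it is the selection by smooth approximation that fails.

Let us describe the mechanism. Consider a wave packet with carrier frequency $N$ and amplitude $N\eta$, modulated at wavenumber $\eta$. It moves to the left with speed $3N^2$. To leading order, its envelope solves the defocusing Schr\"odinger equation
\begin{equation}
i\partial_\sigma\psi-\partial_\varphi^2\psi+2\beta^2|\psi|^2\psi=0 ,
\label{NLS}
\end{equation}
where $\sigma$ measures time in units of $(3N\eta^2)^{-1}$ and $\beta$ is evaluated at the position of the packet. For $\beta\equiv1$, this reduction underlies \cite{CCT}. A packet of width about $1/\eta$ has $H^s$ norm about $N^{s+1}\eta^{1/2}$. Thus it can be small in $H^s$, and still go through many nonlinear periods in a short time, exactly when $s<-\frac34$.

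If the packet crosses a region where $\beta$ oscillates slowly, then the coupling constant in \eqref{NLS} oscillates in time, and a sideband grows by parametric resonance. This is the Faraday instability familiar from Bose--Einstein condensates \cite{SLV}. A large multiple of $\log N$ oscillations gives a gain of a large power of $N$. The packet then sweeps across the part of the solution that has lower frequency, and the coefficients $a$ and $V$ convert the sideband into a prescribed perturbation of that part. The gain is what allows $a$ and $V$ to be Schwartz. This perturbation seeds the next packet. An infinite relay of this kind carries information from infinite frequency to finite frequency in an arbitrarily short time.

Several ingredients come from earlier work. Our explicit resonant coefficient is of the type introduced by Colombini, De Giorgi, and Spagnolo \cite{CDS}. Chaining infinitely many modes, and absorbing errors into small coefficients, are features of the linear counterexamples in \cite{Plis,CJS}. Instability is turned into non-uniqueness for fluids in \cite{Vishik,ABC}. The use of high-order approximate solutions to overcome a crude growth bound is due to Grenier \cite{Grenier}. We use the Miura map for a-priori bounds as in \cite{BK}, and our stability estimate is inspired by the changes of unknown used to compare solutions in \cite{KMV,CKV}.

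Section~\ref{s:prelim} records a Miura identity and proves Theorem~\ref{t:lwp}. Section~\ref{s:ap} proves Theorem~\ref{t:ap} and a bound on propagation to the right. One stage of the relay is built in Section~\ref{s:approx}, and its stability is proved in Section~\ref{s:stab}. We assemble the stages in Section~\ref{s:proof}, which contains the proofs of Theorem~\ref{t:main} and Corollary~\ref{t:cor}.

\section{Preliminaries}\label{s:prelim}

We write
\[
\cL=\partial_t+\partial_x^3,\qquad \cN(u,v)=3\beta(uv)'+auv,\qquad \cP(u)=\cL u-\cN(u,u)-Vu ,
\]
so that \eqref{eq} reads $\cP(u)=0$. Note that
\begin{equation}
\cL(fg)=g\cL f+f\cL g+3(f'g')' .
\label{Leibniz}
\end{equation}

\begin{lemma}[Miura identity]\label{t:miura}
Let $\nu\in\{0,1\}$, and set
\[
q=v'+\nu v+\beta v^2,\qquad e=\cL v-6\beta(\nu v+\beta v^2)v' .
\]
Then $\cL q-6\beta qq'=e'+(\nu+2\beta v)e+E$, where
\[
E=3\big(\beta'(v^2)'\big)'+\beta'''v^2-6\beta\beta'qv^2+6\beta'(\nu v+2\beta v^2)v' .
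\]
\end{lemma}
\begin{proof}
For constant $\beta$ this is the identity of Miura and Gardner \cite{MGK}, applied to $\beta q$ and $\beta v$. The expression $E$ collects the terms in which a derivative falls on $\beta$.
\end{proof}

We use the spaces of Bourgain \cite{Bourgain}, with norm $\norm{u}_{X^{s,b}}=\norm{e^{t\partial_x^3}u}_{H^b_tH^s_x}$. Let $b>\frac12$, and let $\Pi_\lambda$ be a smooth projection to frequencies $|\xi|\sim\lambda$. If $f$ has frequency $\sim N\gg1$, then
\begin{gather}
\norm{f}_{L^4_{t,x}}\lesssim N^{-\frac18}\norm{f}_{X^{0,3b/4}},\qquad
\norm{f}_{L^\infty_xL^2_t}\lesssim N^{-1}\norm{f}_{X^{0,b}},
\label{lin}\\
\norm{fg}_{L^2_{t,x}}\lesssim N^{-1}\norm{f}_{X^{0,b}}\norm{g}_{X^{0,b}}\quad\text{if $g$ has frequency $\ll N$},
\label{bil1}\\
\norm{\Pi_\lambda(fg)}_{L^2_{t,x}}\lesssim(N\lambda)^{-\frac12}\norm{f}_{X^{0,b}}\norm{g}_{X^{0,b}}\quad\text{if }0<\lambda\ll N .
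\label{bil2}
\end{gather}
The estimates \eqref{lin} follow from the $L^6$ Strichartz and smoothing estimates of \cite{KPV91} by transference and interpolation. The first also holds, with $N=1$, for frequencies $\lesssim1$. For free solutions, \eqref{bil1} and \eqref{bil2} follow from Plancherel's theorem, since $(\xi_1,\xi_2)\mapsto(\xi_1+\xi_2,\xi_1^3+\xi_2^3)$ has Jacobian $3|\xi_1^2-\xi_2^2|$. See \cite{Tao} for transference and the other standard properties of these spaces.

The next lemma extends the bilinear estimate of \cite{KPV96} to our setting.

\begin{lemma}\label{t:bil}
Let $-\frac34<s_0\le0$ and $s\ge s_0$. Put $\gamma=\frac1{100}(s_0+\frac34)$, $b=\frac12+\gamma$, and $c=\frac12-2\gamma$. For admissible coefficients,
\[
\norm{\cN(u,v)}_{X^{s,-c}}\lesssim\norm{u}_{X^{s,b}}\norm{v}_{X^{s_0,b}}+\norm{u}_{X^{s_0,b}}\norm{v}_{X^{s,b}} .
\]
\end{lemma}
\begin{proof}
Let $u,v,z$ be inhomogeneous dyadic pieces at frequencies $N_1\ge N_2$ and $N_3$, with unit norm in $X^{0,b}$, $X^{0,b}$, and $X^{0,c}$. Set $I=|\iint z\,\cN(u,v)|$. The part of $\beta$ or $a$ at space-time frequency $\gtrsim K$ is $O(K^{-\infty})$ in $L^\infty$. Hence $I$ is negligible if one $N_i$ is much larger than both others. By duality and summation, it suffices to show
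\begin{equation}
I\lesssim N_2^{-\frac34+6\gamma}\ \text{ if }N_3\sim N_1,\qquad
I\lesssim N_1^{-\frac32+12\gamma}\ \text{ if }N_3\ll N_1\sim N_2 .
\label{dyadic}
\end{equation}

Let $N_3\sim N_1$. By \eqref{lin} and \eqref{bil1}, $\norm{uv}_{L^2_tH^1_x}\lesssim N_2$. This settles the case $N_2\sim1$, and otherwise lets us restrict the coefficients to space-time frequencies $\ll N_2$. If $\xi_1+\xi_2+\xi_3=\xi_0$, then
\[
\xi_1^3+\xi_2^3+\xi_3^3=\xi_0^3-3(\xi_0-\xi_1)(\xi_0-\xi_2)(\xi_0-\xi_3),
\]
so one of $u,v,z$ has modulation $\gtrsim N_1^2N_2$. We put that factor in $L^2$ and the others in $L^4$:
\[
I\lesssim N_1(N_1^2N_2)^{-c}(N_1N_2)^{-\frac18}\lesssim N_2^{-\frac34+6\gamma}.
\]

Now let $N_3\ll N:=N_1\sim N_2$. For the term $auv$, split $z$ at modulation $N^4$. The high part contributes $O(N^{-4c})$. The low part is $O(N_3^{1/2}N^{12\gamma})$ in $L^\infty_{t,x}$. Since $a\in L^1_xL^\infty_t$, it contributes $O(N_3^{1/2}N^{-2+12\gamma})$ by \eqref{lin}.

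For the remaining term, suppose that $Z$ has frequency $\sim\lambda$, where $0<\lambda\ll N$, and that $f$ has space-time frequencies $\ll\lambda$. We claim that
\begin{equation}
\Big|\iint fZ\,(uv)'\Big|\lesssim N^{-\frac32}(N^2\lambda)^{3\gamma}\norm{f}_{L^\infty}\norm{Z}_{X^{0,c}} .
\label{hhl}
\end{equation}
For $N^2\lambda\lesssim1$ this follows from Bernstein's inequality. Otherwise, one of $u,v,Z$ has modulation $\gtrsim N^2\lambda$. If $Z$ does, \eqref{bil2} gives the constant $\lambda(N^2\lambda)^{-c}(N\lambda)^{-1/2}$. If $Z$ does not and $u$ does, we apply \eqref{bil1} to $Zv$ and get $\lambda(N^2\lambda)^{-1/2}N^{-1}(N^2\lambda)^{3\gamma}$. This proves \eqref{hhl}.

If $N_3\ge N^\gamma$, we apply \eqref{hhl} with $Z=z$ and with $f$ the part of $\beta$ at frequencies $\ll N_3$; the rest of $\beta$ is negligible. If $N_3<N^\gamma$, we take $f=1$ and $Z=\Pi_\lambda(\beta z)$, and sum over dyadic $\lambda\ll N$; higher frequencies are again negligible. Here $\norm{\beta z}_{X^{0,c}}\lesssim N_3$, by \eqref{Leibniz} and interpolation between $X^{0,0}$ and $X^{0,1}$. This completes the proof of \eqref{dyadic}.
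\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lwp}]
On an interval of length $T\le1$, the Duhamel operator maps $X^{s,-c}$ to $X^{s,b}$ with norm $O(T^\gamma)$. Also $\norm{Vu}_{L^2_tH^s}\lesssim\norm{u}_{X^{s,b}}$. The theorem, with uniqueness in $X^{s,b}$, follows from Lemma~\ref{t:bil} with $s_0=\min\{s,0\}$ by the contraction mapping principle.
\end{proof}

\section{The a-priori estimates}\label{s:ap}

As in \cite{IL}, we bound the $H^{-1}$ norm and a local smoothing norm together.

\begin{proof}[Proof of Theorem~\ref{t:ap}]
Take $t_0=0$. The scaling $u\mapsto\lambda^{-2}u(\lambda^{-3}t,\lambda^{-1}x)$, with $\lambda\ge1$, multiplies the $H^{-1}$ norm by at most $\lambda^{-1/2}$. Let $I_j=[j,j+1]$ and $\omega=2+\tanh(x-x_0)$. By \eqref{adm}, the rescaled coefficients satisfy
\begin{equation}
\norm{V}_{L^\infty_tW^{1,\infty}}+\sum_j\sup_{\R\times I_j}|a|+\sum_jm_j^{\frac87}\lesssim1,\qquad
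m_j:=\sup_{\R\times I_j}\big(|a|+|\beta'|+|\beta'''|+\omega'\big),
\label{mj}
\end{equation}
uniformly in $\lambda$ and $x_0$. So we may assume that $A$ is small, provided that we use only \eqref{mj}.

While $u$ is small in $H^{-1}$, the inverse function theorem gives a unique small $v\in L^2$ with $u=v'+v+\beta v^2$. This function is smooth, and $\norm{v}_{L^2}\approx\norm{u}_{H^{-1}}$. Set
\[
e_j(t)=\norm{v}_{L^2(I_j)},\qquad d_j(t)=\norm{v}_{H^1(I_j)},\qquad
\cE=\norm{v}_{L^\infty_tL^2_x}+\sup_j\norm{d_j}_{L^2_t},
\]
and make the bootstrap assumption $\cE\ll1$. Let $p\in H^1$ solve $-p'+(1+2\beta v)p=\omega v$. Then $\norm{p}_{H^1}\lesssim\norm{v}_{L^2}$ and $|p'|\lesssim|p|+|v|$. Lemma~\ref{t:miura} with $\nu=1$ yields
\[
\partial_t\int\omega v^2+3\int\omega'(v')^2=\int\omega'''v^2-4(\omega\beta)'v^3-3(\omega\beta^2)'v^4+2p\,(au^2+Vu-E) .
\]
We integrate over $[0,T]$. The terms $\omega'''v^2$ and $pVu$ contribute $O(T\cE^2)$. Since $\norm{u}_{L^2([0,T]\times I_j)}\lesssim\cE$, the term $pau^2$ contributes $O(\cE^3)$. After one integration by parts in the first term of $E$, what remains is controlled by the sum over $j$ of
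\[
m_j\int_0^T\!\!\int_{I_j}(|p|+|v|)\,|v|\,(|v|+|v'|)+v^4\,dx\,dt\lesssim m_j\,\cE\int_0^Te_j^{\frac12}d_j^{\frac32}\,dt
\lesssim m_j\,\cE^{\frac52}\norm{e_j}_{L^2_t}^{\frac12}.
\]
This sum is $O(\cE^3)$, because $\sum\norm{e_j}_{L^2_t}^2\le\cE^2$ and $m\in\ell^{4/3}$. Taking the supremum in $x_0$ gives
\[
\cE^2\lesssim\norm{u(0)}_{H^{-1}}^2+T\cE^2+\cE^3 .
\]
For small $T$ this closes the bootstrap and proves \eqref{ap} for $s=-1$.

For $s=0$ we use
\[
\partial_t\int\omega u^2+3\int\omega'(u')^2=\int(\omega'''+2\omega V)u^2+\big(2\omega a-4(\omega\beta)'\big)u^3 .
\]
Let $I_j^*=[j-1,j+2]$. Localizing the inequality $\norm{f}_{L^3}^3\lesssim\norm{f}_{H^{1/6}}^3\le\norm{f}_{H^{-1}}^{5/4}\norm{f}_{H^1}^{7/4}$, we find
\[
\int_{I_j}|u|^3\lesssim\cE\norm{u}_{L^2(I_j^*)}^{\frac14}\norm{u}_{H^1(I_j^*)}^{\frac74}.
\]
As $m\in\ell^{8/7}$, the left-hand side $\cE_0$ of \eqref{ap} satisfies $\cE_0^2\lesssim\norm{u(0)}_{L^2}^2+(T+\cE)\cE_0^2$. This proves \eqref{ap} for $s=0$. Theorem~\ref{t:lwp} then continues the smooth solution up to time $T$.
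\end{proof}

The next lemma will let us forget a packet once it has moved far to the left. It uses Kato's exponential weights \cite{Kato}.

\begin{lemma}\label{t:right}
Let $U_1,U_2$ be smooth solutions to \eqref{eq}, with admissible coefficients, on an interval $[t_0,t_1]$ of length at most one. Suppose that $\norm{U_i}_{L^\infty_tL^2_x}\le N$, where $N\ge1$, and that $U_1(t_0)=U_2(t_0)$ for $x\ge x_0$. Then
\[
\norm{U_1(t)-U_2(t)}_{L^2(x>x_0+D)}\le2N\exp\big(CN^2-N^{\frac23}D\big)\quad\text{for }t\in[t_0,t_1],\ D>0 .
\]
\end{lemma}
\begin{proof}
Let $\nu=N^{2/3}$ and $W=e^{\nu(x-x_0)}(U_1-U_2)$. The difference $U_1-U_2$ solves a linear equation with bounded smooth coefficients. Energy estimates with the bounded increasing weights $(e^{-2\nu x}+K^{-1})^{-1}$, $K\to\infty$, show that $W$ stays in $H^\infty$. We have
\[
\partial_tW+(\partial_x-\nu)^3W=\big(3\beta(\partial_x-\nu)+a\big)\big[(U_1+U_2)W\big]+VW .
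\]
Therefore, with $L^2$ norms throughout,
\[
\tfrac12\partial_t\norm{W}^2+3\nu\norm{W'}^2\lesssim\nu^3\norm{W}^2+\nu^{\frac32}\norm{W}^{\frac12}\norm{W'}^{\frac12}\big(\norm{W'}+\nu\norm{W}\big).
\]
Young's inequality gives $\partial_t\norm{W}^2\lesssim N^2\norm{W}^2$. Since $\norm{W(t_0)}\le2N$, the claim follows.
\end{proof}

\section{The approximate solutions}\label{s:approx}

In this section we build one stage of the relay. We start with an equation and two nearby initial states. We produce a new equation and two much closer states, whose evolutions reproduce the old pair after a short time.

A \emph{configuration of size $R$ and order $n$} consists of smooth real coefficients $\beta,a,V$ and smooth real data $\phi^-,\phi^+$ such that $|\beta-1|\le\frac12$, the functions $\beta-1,a,V,\phi^\pm$ are supported in $|x|\le R$, and
\begin{equation}
|\partial^\alpha f|\le c_{|\alpha|}R^{|\alpha|+1}\ \text{ for }f=\beta',a,V,\phi^-,\qquad
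|\partial^j(\phi^+-\phi^-)|\le c_jR^{j-2n^2}.
\label{config}
\end{equation}
The $c_j$ are absolute constants, determined by the cutoff functions used below. To $R$ and $n$ we associate the parameters
\begin{equation}
\begin{gathered}
N=R^n,\qquad\ell=R^2,\qquad\eta=\ell^3N^{-\frac12},\qquad L=\ell N^{\frac12},\qquad\mu=\eta^2/N=\ell^6N^{-2},\\
M=n^4\log N,\qquad X=M/\mu,\qquad\tau=\tfrac23XN^{-2},\qquad h=N^{-n},\qquad\delta=N^{-n^5}.
\end{gathered}
\label{param}
\end{equation}
The packet will have frequency $N$, amplitude $N\eta$, and width $L$. It travels from $x=X$ to $x=-X$ during $[0,\tau]$, and its sideband grows to relative size $h$. For large $R$ we have $M^3\le\ell^{1/2}$ and $3\tau\le R^{-10}$.

\begin{proposition}\label{t:stage}
There exist $n_0$ and numbers $R_0(n)$ with the following property. Given a configuration of order $n\ge n_0$ and size $R\ge R_0(n)$, there is a configuration $(\hat\beta,\hat a,\hat V,\hat\phi^\pm)$ of order $n+1$ and size $N^4$. There are also smooth functions $B^\pm$ and $u^\pm$ on $[0,\tau]\times\R$, supported in $|x|\le R$ and $|x|<2X$ respectively, such that the following hold for $t\in[0,\tau]$.
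\begin{enumerate}[label=\textup{(\alph*)}]
\item $\hat\beta-\beta$ is supported in $[\frac X4,\frac{3X}4]$, and $|\partial^j(\hat\beta-\beta)|\le c_jn^{-1}\mu^j$.
\item On $\R^2$, the functions $f=\hat a-a$ and $f=\hat V-V$ are supported in $\{|t|\le1,\,|x|\le4X\}$, vanish on $\{t\ge\tau,\,x\ge-\frac X2\}$, and satisfy $|\partial^\alpha f|\le c_{|\alpha|}N^{4|\alpha|-n/2}$.
\item $B^\pm(0)=\phi^\pm$, $\norm{B^\pm}_{W^{1,\infty}}\le R^3$, and $\norm{\cP(B^\pm)}_{L^2}\le\delta^2$.
\item $\norm{u^\pm(0)-\hat\phi^\pm}_{L^2}\le\delta^2$ and $\norm{\hat\cP(u^\pm)}_{L^2}\le\delta^2$, where $\hat\cP$ has the new coefficients. Moreover, $\norm{u^\pm}_{H^j}\le N^{j+4/5}$ for $0\le j\le3$.
\item $u^\pm(\tau,x)=B^\pm(\tau,x)$ for $x\ge-\frac X2$.
\item $\norm{u^\pm(t)-\phi^-}_{H^{-3/4-10/n}}\le R^{-1}$ and $\norm{u^+(\frac\tau2)-u^-(\frac\tau2)}_{L^2}\ge h$.
\end{enumerate}
\end{proposition}

In this section and the next, implicit constants may depend on $n$ and on the number of derivatives taken, but not on $R$ or the configuration. We write $N^{c+}$ for $N^c\ell^C$ with an absolute constant $C$. Only finitely many such $C$ occur, and we take $n_0$ so large that each $\ell^C$ is at most $N^{1/100}$.

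\subsection{The parametric resonance}
Let $\sigma=-\mu x$, and use dots for derivatives in $\sigma$. Choose a smooth function $0\le\kappa(\sigma)\le\frac1n$ that is supported in $[-\frac{3M}4,-\frac M4]$, equals $\frac1n$ except within distance one of the endpoints, and has $j$th derivative at most $C_j/n$. With $\omega=\sqrt2$, set
\begin{gather*}
\Gamma(\sigma)=\int_{-\infty}^\sigma\kappa(\sigma')\cos^2(\omega\sigma')\,d\sigma',\qquad P_*=e^\Gamma\cos\omega\sigma,\qquad Q_*=-\dot P_*,\\
g=1+2\omega\kappa\sin2\omega\sigma-\dot\kappa\cos^2\omega\sigma-\kappa^2\cos^4\omega\sigma .
\end{gather*}
Differentiation gives $\ddot P_*+(1+g)P_*=0$. Thus $(P_*,Q_*)$ solves the case $k=1$ of
\begin{equation}
\dot P=-k^2Q,\qquad\dot Q=(k^2+g)P ,
\label{Hill}
\end{equation}
and $|(P_*,Q_*)|\approx e^\Gamma$. Also $\Gamma(\sigma)-\Gamma(\sigma')=\frac12\int_{\sigma'}^\sigma\kappa+O(1)$. The next lemma says that no other mode grows faster.

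\begin{lemma}\label{t:Hill}
For $k\in\Z$ and $\sigma\ge\sigma'$, the propagator of \eqref{Hill} from $\sigma'$ to $\sigma$ has norm $\lesssim_k(1+\sigma-\sigma')e^{\Gamma(\sigma)-\Gamma(\sigma')}$.
\end{lemma}
\begin{proof}
The case $k=0$ is immediate. For $|k|=1$, take a solution of unit length at $\sigma'$, and split it into components parallel and orthogonal to $(P_*,Q_*)$. The orthogonal component is $O(1)$, by conservation of the Wronskian. The parallel component solves a scalar linear equation with homogeneous solution $|(P_*,Q_*)|$, forced by a bounded multiple of the orthogonal one. This gives the bound.

For $|k|\ge2$, the energy $\cE=(k^2+g)P^2+k^2Q^2$ satisfies $\dot\cE=\dot gP^2\le\frac14(\dot g)_+\cE$. Outside two intervals of unit length, $\dot g=8\kappa\cos2\omega\sigma+O(\kappa^2)$. Hence
\[
\int_{\sigma'}^\sigma\tfrac14(\dot g)_+\le\big(\tfrac2\pi+\tfrac Cn\big)\int_{\sigma'}^\sigma\kappa+C\le2\Gamma(\sigma)-2\Gamma(\sigma')+C' .\qedhere
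\]
\end{proof}

We define $\hat\beta=\beta+\sqrt{g(-\mu x)}-1$, which satisfies (a). For the rest of this section we write $\beta$ for $\hat\beta$, also in $\cP$, and keep the old $a$ and $V$. Note that $\beta^2=g$ for $|x|\ge R$. The size of the sideband will be measured by
\[
\rho(x)=h\,e^{\Gamma(-\mu x)-\Gamma(0)} .
\]
Since $\Gamma(0)=\frac M{4n}+O(1)$, we have
\begin{equation}
\rho\le h,\qquad\rho=h\ \text{ for }x\le\tfrac X4,\qquad\rho\le hN^{-n^3/5}\ \text{ for }x\ge\tfrac{3X}4 .
\label{rho}
\end{equation}

\subsection{The profile equation}
A \emph{profile} is a trigonometric polynomial
\[
f=\sum_{j,k}f_{jk}(x,y)e^{i(j\theta+k\varphi)},\qquad|x|\le2X,\quad|y|\le3X,
\]
whose degree is bounded in terms of $n$. We call $f_j=\sum_kf_{jk}e^{ik\varphi}$ its $j$th \emph{harmonic}. A profile defines a function of $(t,x)$ through
\begin{equation}
y=x+3N^2t-X,\qquad\theta=Nx+N^3t,\qquad\varphi=\eta y .
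\label{subst}
\end{equation}
Conversely, a function of $(t,x)$, such as $a$ or $V$, is regarded as a profile independent of the angles by solving the first relation for $t$. On our domain, $|t|\le3\tau$.

On profiles, $\partial_x$ is taken with $y,\theta,\varphi$ fixed, and a prime is the full spatial derivative:
\[
f'=(N\partial_\theta+d)f,\qquad\partial_t=N^3\partial_\theta+3N^2d_0,\qquad d_0=\eta\partial_\varphi+\partial_y,\qquad d=d_0+\partial_x .
\]
Consequently, $\cL$ acts on the $j$th harmonic as
\begin{equation}
i(j-j^3)N^3+3N^2(d_0-j^2d)+3ijNd^2+d^3 .
\label{Lj}
\end{equation}
We let $\cL_*$ act as $i(j-j^3)N^3$ for $j\ne0$, and as $3N^2d_0$ for $j=0$.

Given a weight $m(x)>0$, we write $f\in S(m)$ if
\[
|\partial_x^{i_1}\partial_y^{i_2}f_{jk}|\lesssim m(x)\,(\ell/\jx)^{i_1}(\ell/L)^{i_2}\quad\text{for all }i_1,i_2\ge0 .
\]
There are two subclasses. The class $S_c(m)$ describes the packet: $f_{jk}$ is supported in $|y|\le L$, and in $|y|\le\frac L2$ when $k\ne0$. The class $S_w(m)$ describes a mean flow ahead of the packet: $f$ is independent of the angles and supported in $\{y\le L,\ x\ge-\frac74X\}$. Weights multiply under products. The class $S_c$ is preserved by products with elements of $S_c$ and with profiles independent of $\varphi$. The operator $d$ multiplies the weight by $\eta+\ell/\jx$. We will often use
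\begin{equation}
\mu\jx\lesssim M\le\ell,\qquad\jx\le N^2,\qquad\eta L=\ell^4 .
\label{rel}
\end{equation}

A \emph{background} is a real profile in $S(R)$ that is independent of the angles and supported in $|x|\le R$. Backgrounds lie in $S(\ell/\jx)$. By \eqref{config}, $a$ and $V$ are backgrounds. Also $\beta\in S(1)$ and $\rho^{\pm1}\in S(\rho^{\pm1})$.

Next we define classes of correctors and residuals. Let $\cG(m)$ consist of the real profiles with $G_{\pm1}=0$ and
\[
G\in S_c\big(N^{-\frac14}m/\jx\big)+S_w\big(N^{-\frac14}m/\jx\big).
\]
Let $\cY(m)$ consist of the real profiles with
\[
F-F_0\in S_c\Big(\frac{N^3\eta\,m}{\jx}\Big),\qquad
F_0\in S_c\Big(\frac{N^{7/4}m}{L\jx}\Big)+S_w\Big(\frac{N^{7/4}m}{X\jx}\Big).
\]
We write $\cG_c(m)$ and $\cY_c(m)$ when there is no $S_w$ component.

For a complex profile $\psi$ independent of $\theta$, set
\begin{equation}
v=2\Re\Big(\eta\psi e^{i\theta}-\frac{\beta^2\eta^3}{4N^2}\psi^3e^{3i\theta}\Big),\qquad q[\psi]=v'+\beta v^2,\qquad e=\cL v-6\beta^2v^2v' ,
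\label{v}
\end{equation}
and let
\[
\cH(\psi)=\partial_\sigma\psi+i\partial_\varphi^2\psi-2ig|\psi|^2\psi,\qquad\partial_\sigma=-\mu^{-1}\partial_x .
\]

\begin{lemma}\label{t:resid}
Let $B$ be a background, $\psi\in S_c(1)$, $G\in\cG(1)$, and $u=B+q[\psi]+G$. Then
\begin{equation}
\cP(u)=\cP(B)+6N^2\eta^3\Re\big(i\cH(\psi)e^{i\theta}\big)+\cL_*G+\cR(\psi,G),\qquad\cR(\psi,G)\in\cY(\ell^{-2}).
\label{resid}
\end{equation}
If $m\le1$, $\zeta\in S_c(m)$, and $Z\in\cG(m)$, then the increment and the differential of $\cR$ in the direction $(\zeta,Z)$ belong to $\cY(\ell^{-2}m)$. They belong to $\cY_c(\ell^{-2}m)$ if $Z\in\cG_c(m)$. Finally, if the first harmonic of $\cP(u)$ is $O(\jx^{-1})$, then
\begin{equation}
|e|\lesssim N^{\frac12+}\jx^{-1}.
\label{e}
\end{equation}
\end{lemma}
\begin{proof}
Put $r=B+G\in S(\ell/\jx)$. By Lemma~\ref{t:miura} with $\nu=0$,
\begin{equation}
\begin{aligned}
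\cP(u)-\cP(B)={}&N\partial_\theta e+de+2\beta ve+E+\cL G-6\beta(qr)'-a(q^2+2qr)-Vq\\
&-3\beta(2BG+G^2)'-a(2BG+G^2)-VG .
\end{aligned}
\label{expand}
\end{equation}
The profile $e$ has only odd harmonics. The cubic term in \eqref{v} is chosen so that its image under $\cL_*$ cancels the leading third harmonic $6iN\beta^2\eta^3\psi^3$ of $6\beta^2v^2v'$. Using \eqref{Lj}, the bound $\eta^4\le N^{0+}/\jx$, and $\beta^2=g$ for $|x|\ge R$, we find
\begin{equation}
e-6N\Re\Big(\big[\eta^3\cH(\psi)+i\eta(d^2-\eta^2\partial_\varphi^2)\psi\big]e^{i\theta}\Big)\in S_c(N^{0+}/\jx).
\label{e exp}
\end{equation}
By \eqref{rel},
\[
N\eta(d^2-\eta^2\partial_\varphi^2)\psi\in S_c\big(N\eta^2\ell/L+N\eta\ell^2/\jx\big)\subset S_c\big(N^2\eta\ell^{-2}/\jx\big).
\]
Thus $N\partial_\theta e$ equals the term with $\cH$ in \eqref{resid}, modulo $\cY(\ell^{-2})$. We also see that $e\in S_c(N^{\frac32+}/\jx)$.

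Since $v\in S_c(\eta)$ and $q\in S_c(N\eta)$, the other terms of \eqref{expand}, apart from $\cL_*G$, are of three kinds.
\begin{itemize}
\item The terms $de$, $(\cL-\cL_*)(G-G_0)$, and $\beta N\partial_\theta(2qr+2BG+G^2)$ have no zeroth harmonic and lie in $S_c(N^2/\jx)$.
\item The terms that contain neither $v$ nor the $S_c$ component of $G$ lie in $S_w(\ell^3N^{-1/4}/\jx)$.
\item All remaining terms lie in $S_c(N^{1+}/\jx)$. The largest are $2\beta ve$, $E$, and $aq^2$.
\end{itemize}
Each kind lies in $\cY(\ell^{-2})$; for the second we use $N^2/X\ge\ell^5$. Each term is real-multilinear in $(\psi,G)$, and was estimated using only the rules for products and derivatives. The claims about increments and differentials follow.

In \eqref{expand}, the terms $2\beta ve$ and $\cL G$ have no first harmonic. The first harmonic of every other term except $N\partial_\theta e$ is $O(N^{\frac32+}/\jx)$. This proves \eqref{e} for $e_{\pm1}$, and \eqref{e exp} covers the other harmonics.
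\end{proof}

Fix a smooth function $0\le A\le\frac12$, supported in $[-1,1]$, with $A=\frac12$ on $[-\frac12,\frac12]$. Then
\[
\psi^0=A(y/L)e^{i\Phi},\qquad\Phi=2A(y/L)^2\int_0^\sigma g ,
\]
solves $\cH(\psi^0)=0$. As $|\sigma|\le2M$, we have $e^{i\Phi}\in S(1)$ and $\psi^0\in S_c(1)$. For real $P$ and $Q$, the linearization is
\begin{equation}
d\cH|_{\psi^0}\big(e^{i\Phi}(P+iQ)\big)=e^{i\Phi}\Big[\dot P-\partial_\varphi^2Q+i\big(\dot Q+\partial_\varphi^2P-4gA(y/L)^2P\big)\Big].
\label{dH}
\end{equation}
For $|y|\le\frac L2$, its $k$th Fourier mode is the system \eqref{Hill}.

\begin{lemma}\label{t:correct}
Let $B$ be a background, $\psi-\psi^0\in S_c(\ell^{-1})$, and $G\in\cG(1)$. Let $F\in\cY(m)$ with $m\le\ell^{-2}$, and assume one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $m$ is constant, $\psi,G,F$ are independent of $\varphi$, and $F_{00}=0$ for $x\le-\frac74X$;
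\item $m$ is a constant multiple of $\rho$, $F\in\cY_c(m)$, and $\int F_{00}\,dy=0$ for every $x$.
\end{enumerate}
Then there are $\zeta\in S_c(M^2m)$ and $Z\in\cG(m)$ such that
\begin{equation}
F+\cP\big(B+q[\psi+\zeta]+G+Z\big)-\cP\big(B+q[\psi]+G\big)\in\cY(\ell^{-\frac12}m).
\label{gain}
\end{equation}
The same holds with the increment replaced by the differential. In case \textup{(ii)}, $\cG$ and $\cY$ may be replaced by $\cG_c$ and $\cY_c$. The profiles $\zeta$ and $Z$ contain only those values of $|k|$ that occur in $F$.
\end{lemma}
\begin{proof}
Let $\zeta$ vanish at $x=2X$ and solve
\[
d\cH|_{\psi^0}(\zeta)=\frac{iF_1}{3N^2\eta^3}\in S_c\Big(\frac m{\mu\jx}\Big).
\]
This is a system of ordinary differential equations in $\sigma$ with $y$ as a parameter, so supports in $y$ are preserved. Note that $\int\frac{d\sigma}{\mu\jx}\lesssim\log N\le M$. Modes $k\ne0$ occur only in case (ii), and only where the coefficients of \eqref{dH} do not depend on $y$. By Lemma~\ref{t:Hill}, their propagator from $x'$ to $x\le x'$ is $O(M\rho(x)/\rho(x'))$. The mode $k=0$ is found by two successive integrations, and $m$ is nondecreasing in $\sigma$. In both cases we get the required bounds on $\zeta$ and its $y$ derivatives. The $x$ derivatives are then read off from the equation, and so $\zeta\in S_c(M^2m)$.

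Define $Z$ by $Z_{\pm1}=0$ and
\[
Z_j=\frac{F_j}{i(j^3-j)N^3}\ \ (|j|\ge2),\qquad Z_{0k}=\frac{iF_{0k}}{3N^2\eta k}\ \ (k\ne0),\qquad Z_{00}=\frac1{3N^2}\int_y^LF_{00}\,dy' .
\]
Then $Z\in\cG(m)$, and in case (ii) it is supported in $|y|\le L$. Moreover, $\cL_*Z$ cancels the harmonics $j\ne\pm1$ of $F$, up to the terms $3N^2\partial_yZ_{0k}e^{ik\varphi}$ with $k\ne0$. These lie in $\cY_c(\ell^{-3}m)$, because $\eta L=\ell^4$.

Two more errors come from \eqref{resid}. The increment of $\cR$ lies in $\cY(\ell^{-2}M^2m)$. Also
\[
\cH(\psi+\zeta)-\cH(\psi)-d\cH|_{\psi^0}(\zeta)\in S_c(\ell^{-1}M^2m).
\]
As $N^2\eta^3=N^3\eta\mu$, this contributes an element of $\cY_c(\ell^{-1}M^3m)$. Since $M^3\le\ell^{1/2}$, we obtain \eqref{gain}. The differential is treated in the same way.
\end{proof}

\subsection{Proof of Proposition~\ref{t:stage}}
Each iteration below has a number of steps that depends only on $n$.

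\smallskip\noindent\emph{Step 1: The backgrounds.}
Let $B^\pm$ be the Taylor polynomial in $t$, of degree $K$, of the formal solution to $\cP(B)=0$ with data $\phi^\pm$. It is supported in $|x|\le R$, where $\beta$ has not been changed. By \eqref{config} and induction on the Taylor coefficients, for $|t|\le R^{-3}$ we have
\[
|\partial_t^i\partial_x^jB^\pm|\lesssim R^{1+3i+j},\qquad|\partial_t^i\partial_x^j(B^+-B^-)|\lesssim h^2R^{3i+j},\qquad|\cP(B^\pm)|\lesssim R^4|R^3t|^K
\]
in the variables $(t,x)$. We choose $K$ so that $|\cP(B^\pm)|\lesssim\delta^3$ for $|t|\le3\tau$. Then (c) holds, and $B^\pm$ are backgrounds. By \eqref{rho}, $B^+-B^-\in S(h\rho)$.

\smallskip\noindent\emph{Step 2: The packet without a sideband.}
Start from $(\psi,G)=(\psi^0,0)$ and $B=B^-$. By Lemma~\ref{t:resid}, the residual $\cP(u)-\cP(B^-)$ lies in $\cY(\ell^{-2})$. We apply Lemma~\ref{t:correct}(i) repeatedly. Before each application, we multiply the $S_c$ component of $F_{00}$ by a smooth cutoff at scale $X$, equal to $1$ for $x\ge-\frac32X$ and to $0$ for $x\le-\frac74X$. The part removed is left uncorrected. We obtain
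\begin{equation}
u^-=B^-+q[\psi^-]+G^-,\qquad\cP(u^-)-\cP(B^-)-F^\flat\in\cY(\delta^3),
\label{u-}
\end{equation}
where $\psi^--\psi^0\in S_c(\ell^{-1})$ and $G^-\in\cG(1)$ are independent of $\varphi$. Here $F^\flat$ is the sum of the uncorrected parts. It is independent of the angles and supported in $\{|y|\le L,\ x\le-\frac32X\}$. By \eqref{subst}, it vanishes for $0\le t\le\tau$.

\smallskip\noindent\emph{Step 3: The growing sideband.}
By \eqref{dH}, the profile
\[
\zeta^0=he^{-\Gamma(0)}A(2y/L)\,e^{i\Phi}(P_*+iQ_*)\cos\varphi\in S_c(\rho)
\]
satisfies $d\cH|_{\psi^0}(\zeta^0)=0$. Let $\mathcal D$ be the differential of $(\psi,G)\mapsto\cP(B^-+q[\psi]+G)$ at $(\psi^-,G^-)$. Lemma~\ref{t:resid} gives $\mathcal D(\zeta^0,0)\in\cY_c(\ell^{-1}M\rho)$. The operator $\mathcal D$ preserves the property of having only the modes $k=\pm1$. So $F_{00}=0$ at each step, and we may iterate the differential form of Lemma~\ref{t:correct}(ii). This yields
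\[
\zeta^1\in\zeta^0+S_c(\ell^{-\frac12}\rho),\qquad Z^1\in\cG_c(\rho),\qquad\mathcal D(\zeta^1,Z^1)\in\cY_c(h\rho).
\]

\smallskip\noindent\emph{Step 4: Passing the signal to the background.}
Let $H$ be a fixed smooth function of $y/L$, equal to $0$ for $y\le-L$ and to $1$ for $y\ge L$. Then $\tilde B=B^-+H(B^+-B^-)$ is a background. We look for $u^+=\tilde B+q[\psi]+G$ and a real profile $\chi$ for which
\begin{equation}
F=\cP(u^+)-\cP(u^-)-H\big[\cP(B^+)-\cP(B^-)\big]-\chi W,\qquad W:=u^+(u^+-u^-),
\label{F}
\end{equation}
is negligible. Throughout the iteration we will have
\begin{equation}
\psi-\psi^--\zeta^0\in S_c(\ell^{-\frac12}\rho),\qquad G-G^-\in\cG_c(\rho),\qquad\chi\in S_c(N^7h).
\label{induct}
\end{equation}

Start from $\psi=\psi^-+\zeta^1$, $G=G^-+Z^1$, and $\chi=0$. For $y\ge L$ we have $u^\pm=B^\pm$, and for $y\le-L$ we have $u^+=u^-$. So $F$ is supported in $|y|\le L$. Apart from $\mathcal D(\zeta^1,Z^1)$, each term of $F$ contains a factor $B^+-B^-$ or at least two factors from $(\zeta^1,Z^1)$. Such terms lie in $S(N^4h\rho)$. Hence $F\in\cY_c(N^6h\rho)$.

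Suppose that \eqref{induct} holds and $F\in\cY_c(m)$, where $m\le N^6h\rho$ is a constant multiple of $\rho$. By \eqref{v} and \eqref{induct},
\begin{equation}
\frac W{N^2\eta^2\rho}-\Xi\in S(\ell^{-\frac12}),\qquad\Xi:=\frac4\rho\Re(i\psi^0e^{i\theta})\Re(i\zeta^0e^{i\theta})\in S_c(1).
\label{Xi}
\end{equation}
The profile $\Xi$ is supported in $|y|\le\frac L2$. The mean in $\theta$ of $\cos^2\theta\cos^2(\theta+\theta_0)$ is at least $\frac18$ for every $\theta_0$, and $|P_*+iQ_*|\approx e^\Gamma$. Therefore $\int(\Xi^2)_{00}\,dy\approx L$ for every $x$. We may thus define
\[
c(x)=\frac{\int F_{00}\,dy}{\int(\Xi^2)_{00}\,dy}\in S\Big(\frac{N^{7/4}m}{L\jx}\Big),\qquad
\chi_*=\frac{c\,\Xi}{N^2\eta^2\rho}\in S_c(Nm/\rho).
\]
Now $F-c\,\Xi^2$ satisfies the hypotheses of Lemma~\ref{t:correct}(ii), which provides $(\zeta,Z)$. Replace $(\psi,G,\chi)$ by $(\psi+\zeta,G+Z,\chi+\chi_*)$. This preserves \eqref{induct}. The new residual is the sum of an element of $\cY_c(\ell^{-1/2}m)$ and the two terms
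\[
c\,\Xi^2-\chi_*W_{\rm new}\qquad\text{and}\qquad-\chi\,(W_{\rm new}-W).
\]
The first is in $\cY_c(\ell^{-1/2}m)$ by \eqref{Xi}. The second is in $S_c(N^9hm)$, which is much smaller. So each step gains a factor $\ell^{-1/2}$. We stop when $F\in\cY_c(\delta^3)$.

Combining this with \eqref{u-}, we conclude that both $u=u^-$ and $u=u^+$ satisfy
\begin{equation}
|\cP(u)-\chi u^2+\chi u^-u|\lesssim N^3\delta^3\quad\text{for }0\le t\le\tau .
\label{both}
\end{equation}
For these times they vanish near $x=\pm2X$, and we extend them by zero. The first harmonic of $\cP(u^\pm)$ is $O(N^9h^2)$, so \eqref{e} holds for both.

\smallskip\noindent\emph{Step 5: The new configuration.}
By \eqref{both}, the new coefficients should be $a+\chi$ and $V-\chi u^-$. We regularize them so that the constants in \eqref{config} do not deteriorate from one stage to the next. Fix $\varsigma\in C_c^\infty(-2,2)$ equal to $1$ on $[-\frac32,\frac32]$. Let $\Pi$ be a smooth Fourier cutoff at frequency $N^4$, in $(t,x)$ or in $x$ as appropriate. Set
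\begin{gather*}
f^{\rm reg}=\varsigma(\tfrac x{2X})\,\varsigma(\tfrac yL)\,\Pi\big[\varsigma(\tfrac xX)f\big],\\
\hat a=a+\chi^{\rm reg},\qquad\hat V=V-(\chi u^-)^{\rm reg},\qquad\hat\phi^\pm=\varsigma(\tfrac x{2X})\,\Pi u^\pm(0).
\end{gather*}
Before regularization, each derivative costs $O(N^3)$. So regularization changes $\varsigma(\frac xX)f$ and $u^\pm(0)$ by $O(N^{-\infty})$. Also $\varsigma(\frac xX)\chi=\chi$ for $0\le t\le\tau$. With \eqref{both}, this proves the first two claims in (d).

After regularization, a derivative of order $j$ is bounded by $c_jN^{4j}$ times the supremum of the original function, with absolute $c_j$. For large $R$ these suprema obey
\[
|\chi|+|\chi u^-|\le N^{-n/2},\qquad|u^-(0)|\le N,\qquad|u^+(0)-u^-(0)|\le N^{-n^3/5}\le N^{-8(n+1)^2}.
\]
The last bound follows from \eqref{induct} and \eqref{rho}, since $u^+(0)-u^-(0)$ is supported in $|x-X|\le L$. Thus we have a configuration of size $N^4$ and order $n+1$. If $t\ge\tau$ and $x\ge-\frac X2$, then $y>2L$. This gives (b) and (e).

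For $0\le r\le4$ we have $\norm{v}_{H^r}\lesssim N^r\eta L^{1/2}=N^{r-1/4}R^7$. The last claim in (d) follows. Taking $r=\frac14-\frac{10}n$, we also get $\norm{q[\psi]}_{H^{-3/4-10/n}}\lesssim R^{-3}$. Moreover, $\norm{G}_{L^2}\lesssim N^{-1/4}$, and both $B^-(t)$ and $\tilde B(t)$ are within $O(R^{-5})$ of $\phi^-$ in $L^2$. This proves the first claim in (f). At time $\frac\tau2$ the packet occupies $|x|\le L$, where $\rho=h$. There
\[
u^+-u^-=2N\eta\Re(i\zeta^0e^{i\theta})+O(\ell^{-\frac12}N\eta h),
\]
which has $L^2$ norm $\approx N\eta hL^{1/2}\gg h$. This completes the proof of Proposition~\ref{t:stage}. \qed

\section{The stability estimate}\label{s:stab}

We must show that true solutions stay near $u^\pm$. The standard energy estimate loses a factor $\exp(\tau\norm{u'}_{L^\infty})$, which is about $\exp(N^{3/2})$. The Miura map reduces this to a power of $N$ that does not depend on the accuracy of the approximate solution.

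Throughout this section, $u$ is one of the functions $u^\pm$ of Proposition~\ref{t:stage}, and $t_0\in[0,\tau)$. We let $\beta,a,V$ be any admissible coefficients with $|V|\le1$ that agree with $\hat\beta,\hat a,\hat V$ on $[t_0,\tau]\times[-2X,2X]$. We enlarge $n_0$ and $R_0(n)$ as needed, independently of these coefficients.

\begin{lemma}\label{t:linear}
Solutions of the linearized equation $\cL w=2\cN(u,w)+Vw$ satisfy
\[
\norm{w(t)}_{L^2}\le\delta^{-\frac14}\norm{w(t')}_{L^2}\quad\text{for }t_0\le t'\le t\le\tau .
\]
\end{lemma}
\begin{proof}
We may assume that $w$ is smooth. Write $u=v'+\beta v^2+r$, where $v$ is as in \eqref{v} and $r$ is the sum of the background and the corrector. The equation is
\[
\cL w=6(\beta uw)'+bw,\qquad b=(2a-6\beta')u+V .
\]
Fix a smooth function $\varpi\ge0$, supported in $[-1,1]$, with integral one. Define $p$ and $z$ by
\[
p'=\beta w,\qquad\int\varpi p\,dx=0,\qquad z=w-2vp .
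\]
Then $p$ vanishes somewhere in $[-1,1]$, and $p'-2\beta vp=\beta z$. Since $v$ has no zeroth harmonic, one integration by parts shows that the integral of $\beta v$ over any interval is $O(1)$. Hence
\begin{equation}
|p(x)|\lesssim\jx^{\frac12}\min\{\norm{z}_{L^2},\norm{w}_{L^2}\},\qquad N^{-1}\norm{w}_{L^2}\lesssim\norm{z}_{L^2}\lesssim N\norm{w}_{L^2}.
\label{p}
\end{equation}

Applying \eqref{Leibniz} to $\beta w$, we find $\cL p=6\beta^2uw+3\beta'w'+I$, where
\begin{equation}
I'=b_1w,\qquad b_1=\beta b-6\beta\beta'u+\beta''',\qquad
\int\varpi I=\int\big(\varpi''\beta+3(\varpi\beta')'-6\varpi\beta^2u\big)w .
\label{I}
\end{equation}
Applying \eqref{Leibniz} to $vp$ then gives
\[
\cL z=6\big(\beta(u-v')w\big)'-12\beta^2uvw-6\beta'vw'+bw-2(\cL v)p-2vI .
\]
We substitute $u=v'+\beta v^2+r$ and $w'=z'+2v'p+2\beta vw$. All terms that contain both $v$ and $w$ explicitly then cancel, and we are left with
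\begin{equation}
\cL z=6\Sigma z'+b_2(z+2vp)-2\tilde e\,p-2vI ,
\label{z}
\end{equation}
where
\[
\Sigma=\beta^2v^2+\beta r-\beta'v,\qquad b_2=6(\beta r)'+b,\qquad\tilde e=e-6(\beta r-\beta'v)v' .
\]

For $|x|\ge2X$ the right-hand side of \eqref{z} is $Vz$. Let $\mathbf 1$ be the indicator of the strip $|y|\le L$, which contains the support of $v$. For $|x|\le2X$, the bounds of Section~\ref{s:approx}, including \eqref{e}, give
\begin{gather*}
|b_1|+|b_2|\lesssim K:=(\ell^2+N^{\frac34}\mathbf 1)\jx^{-1},\qquad|\Sigma'|\le C_*N\eta^2+O(K),\\
|v|\lesssim\eta\mathbf 1,\qquad|\tilde e|\lesssim N^{\frac12+}\jx^{-1}\mathbf 1 .
\end{gather*}
The constant $C_*$ is absolute, because $|\psi|\le1$ for large $R$. Let $\lambda(t)$ be the supremum of $\jx^{-1/2}$ over the strip at time $t$. As the strip moves with speed $3N^2$,
\begin{equation}
\int_0^\tau\lambda\,dt\lesssim N^{-2}(L+X^{\frac12})\lesssim N^{-1}.
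\label{lambda}
\end{equation}
By \eqref{I} and \eqref{p},
\[
\sup_{|x|\le2X}|I|\lesssim\int K\,(|z|+|vp|)\,dx\lesssim(\ell^2+N^{1+}\lambda)\norm{z}_{L^2}.
\]
Since $\norm{v}_{L^2}\lesssim N^{-\frac14+}$, it follows that
\[
\norm{b_2vp}_{L^2}+\norm{\tilde ep}_{L^2}+\norm{vI}_{L^2}\lesssim(\ell^2+N^{\frac34+}\lambda)\norm{z}_{L^2}.
\]
The energy estimate for \eqref{z} now reads
\[
\partial_t\norm{z}_{L^2}\le\big(3C_*N\eta^2+O(\ell^2+N^{\frac34+}\lambda)\big)\norm{z}_{L^2}.
\]
We have $3N\eta^2\tau=2M$. By \eqref{lambda}, the time integral of the error term is at most one for large $R$. So by \eqref{p}, the propagator has norm $\lesssim N^2e^{2C_*M}=N^{2+2C_*n^4}$. This is at most $\delta^{-1/4}=N^{n^5/4}$ for $n\ge n_0$ and $R\ge R_0(n)$.
\end{proof}

\begin{proposition}\label{t:stab}
Suppose in addition that $N$ is large in terms of the constants in \eqref{adm}. If $U$ is a smooth solution to \eqref{eq} on $[t_0,\tau]$ with $\norm{U(t_0)-u(t_0)}_{L^2}\le\delta$, then
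\[
\norm{U(t)-u(t)}_{L^2}\le\delta^{\frac23}\quad\text{for }t_0\le t\le\tau .
\]
\end{proposition}
\begin{proof}
The difference $w=U-u$ solves
\[
\cL w=2\cN(u,w)+Vw+\cN(w,w)-\hat\cP(u).
\]
Let $\mathcal T(t,t')$ be the propagator in Lemma~\ref{t:linear}. We use Lemma~\ref{t:bil} with $s=s_0=0$. On any subinterval, $\norm{u}_{X^{0,b}}\lesssim\norm{u}_{L^\infty_tL^2_x}+\norm{\cL u}_{L^2_{t,x}}\le N^5$. Divide $[t_0,\tau]$ into at most $N^{C_0}$ intervals $[t_i,t_{i+1}]$ of length at most $N^{-C_0}$, where $C_0=6/\gamma$ is absolute. As long as $\norm{w(t_i)}_{L^2}\le1$, the local theory gives $\norm{w}_{X^{0,b}}\le C(\norm{w(t_i)}_{L^2}+\delta^2)$ on $[t_i,t_{i+1}]$, and then
\[
\norm{w(t)-\mathcal T(t,t_i)w(t_i)}_{L^2}\le C\big(\norm{w(t_i)}_{L^2}^2+\delta^2\big)
\]
on that interval. Here $C$ depends only on the constants in \eqref{adm}. If $\norm{w}_{L^2}\le\delta^{2/3}$ up to time $t_i$, we sum these errors using Lemma~\ref{t:linear}:
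\[
\norm{w(t)}_{L^2}\le\delta^{-\frac14}\big(\delta+2CN^{C_0}\delta^{\frac43}\big)\le\delta^{\frac23}\quad\text{for }t\le t_{i+1}.
\]
The claim follows by induction on $i$.
\end{proof}

\section{The ill-posedness theorem}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Step 1: The coefficients and the data.}
We may assume that $R_0(n)\ge\exp(n^3)$, so that $M\le\log^2N$. Start from the trivial configuration $\beta=1$, $a=V=\phi_0^\pm=0$, with a large order $n_1$ and size $R_1=R_0(n_1)$. At stage $k$, apply Proposition~\ref{t:stage} with $(R,n)=(R_k,n_k)$. We attach the index $k$ to the parameters \eqref{param}, to $B^\pm$ and $u^\pm$, and to the new data. Set $R_{k+1}=N_k^4$. Set $n_{k+1}=n_k+1$ if $R_{k+1}\ge R_0(n_k+1)$, and $n_{k+1}=n_k$ otherwise. A configuration of order $n+1$ is also of order $n$, so the process continues indefinitely, and $n_k\to\infty$.

By (a) and (b), the coefficients converge to smooth limits $\beta,a,V$. The increments of $\beta$ have disjoint supports, on which $\mu_k\lesssim\jx^{-1}\log^2(2+|x|)$. The increments $f$ of $a$ and $V$ satisfy $\jx^m|\partial^\alpha f|\le c_{|\alpha|}N_k^{2m+4|\alpha|-n_k/2}$. Hence $\beta\to1$ at infinity, and $a$ and $V$ are Schwartz. If $n_1$ is large, the coefficients are admissible and satisfy \eqref{small}. By the support statements in (a) and (b), they agree with the coefficients produced at stage $k$ on $[\tau_{k+1},\tau_k]\times[-2X_k,2X_k]$. Thus Proposition~\ref{t:stab} applies to $u_k^\pm$, with $t_0=\tau_{k+1}$, for all large $k$. From now on, all solutions are solutions of the limiting equation.

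By (d) and (f), $\norm{\phi_k^--\phi_{k-1}^-}_{H^{-3/4-10/n_k}}\le2/R_k$. So $\phi_k^-$ converges to some $u_0$, and
\begin{equation}
\sup_{0\le t\le\tau_k}\norm{u_k^\pm(t)-u_0}_{H^s}\to0\quad\text{for every }s<-\tfrac34 .
\label{data}
\end{equation}
For large $n_1$, the functions $u_0$ and $u_k^\pm(t)$ have $H^{-1}$ norm at most $\epsilon/2$.

Consecutive stages fit together. Indeed, by (c) and (d), both $B_{k+1}^\pm$ and $u_k^\pm$ solve the equation produced at stage $k$ on $[0,\tau_{k+1}]$, up to errors of size $\delta_k^2$ in $L^2$. Their data differ by at most $\delta_k^2$. The standard $L^2$ energy estimate for their difference has growth rate at most $CR_{k+1}^4$, while $\tau_{k+1}\le R_{k+1}^{-10}$. Therefore
\begin{equation}
\norm{B_{k+1}^\pm(\tau_{k+1})-u_k^\pm(\tau_{k+1})}_{L^2}\le3\delta_k^2 .
\label{match}
\end{equation}

\smallskip\noindent\emph{Step 2: The smooth solutions.}
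Let $T$ be given by Theorem~\ref{t:ap} with $A=1$. Below, all indices are at least some large $k_0$, chosen in particular so that $\tau_{k_0}\le T$. Let $U_k^\pm$ be the smooth solution with
\[
U_k^\pm(\tau_{k+1})=u_k^\pm(\tau_{k+1}).
\]
This function has $H^3$ norm at most $R_{k+1}$. The classical $H^3$ energy estimate continues the solution back to $t=0$, with $\norm{\partial_tU_k^\pm}_{L^2}\le CR_{k+1}^2$. Hence $\norm{U_k^\pm(0)-u_k^\pm(\tau_{k+1})}_{L^2}\to0$, and (i) follows from \eqref{data}. By Theorem~\ref{t:ap}, $U_k^\pm$ exists on $[0,T]$ and is bounded in $L^\infty_tH^{-1}$ and $L^2_{\rm loc}([0,T]\times\R)$, uniformly in $k$.

\smallskip\noindent\emph{Step 3: The relay.}
We fix a sign and omit it from the notation. Let $0\le\vartheta_j\le1$ be smooth, equal to $0$ for $x\le-X_j/2$ and to $1$ for $x\ge-X_j/4$. For $j=k,k-1,\dots,k_0$ we define smooth solutions $U_{k,j}$ on $[\tau_{j+1},T]$ by discarding one packet at a time:
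\[
U_{k,k}=U_k,\qquad U_{k,j-1}(\tau_j)=\vartheta_jU_{k,j}(\tau_j).
\]
We claim that
\begin{equation}
\norm{U_{k,j}(\tau_{j+1})-u_j(\tau_{j+1})}_{L^2}\le\delta_j .
\label{claim}
\end{equation}
This is trivial for $j=k$. Suppose that it holds for some $j$. By Theorem~\ref{t:ap} and (d), $U_{k,j}$ exists on $[\tau_{j+1},T]$ and has $L^2$ norm at most $N_j$ there. By Proposition~\ref{t:stab},
\begin{equation}
\norm{U_{k,j}(t)-u_j(t)}_{L^2}\le\delta_j^{2/3}\quad\text{for }\tau_{j+1}\le t\le\tau_j .
\label{track}
\end{equation}
By (e), $\vartheta_ju_j(\tau_j)=B_j(\tau_j)$. So \eqref{match} and \eqref{track} give
\[
\norm{U_{k,j-1}(\tau_j)-u_{j-1}(\tau_j)}_{L^2}\le\delta_j^{2/3}+3\delta_{j-1}^2\le\delta_{j-1},
\]
which proves \eqref{claim} by downward induction.

The discarded packets have almost no influence to their right. Indeed, $X_j/8\ge N_j^{3/2}$, so Lemma~\ref{t:right} yields
\[
\norm{U_{k,j}(t)-U_{k,j-1}(t)}_{L^2(x>-X_j/8)}\le e^{-N_j}\quad\text{for }\tau_j\le t\le T .
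\]
Summing these bounds, we find for $k\ge j$ that
\begin{equation}
\norm{U_k(t)-U_{k,j}(t)}_{L^2(x>-2X_j)}\le2e^{-N_{j+1}}\quad\text{for }\tau_{j+1}\le t\le T .
\label{tail}
\end{equation}
Together with \eqref{track}, this gives
\begin{equation}
\norm{U_k(t)-u_j(t)}_{L^2(x>-2X_j)}\le2\delta_j^{2/3}\quad\text{for }\tau_{j+1}\le t\le\tau_j\text{ and all }k\ge j .
\label{final}
\end{equation}

\smallskip\noindent\emph{Step 4: The two limits.}
Fix $j$. By \eqref{ap} with $s=0$, the family $\{U_{k,j}\}_{k\ge j}$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_{\rm loc}$ on $[\tau_{j+1},T]$. Its time derivatives are bounded in $L^\infty_tH^{-3}$. By the Aubin--Lions lemma, it is precompact in $L^2_tL^2_{\rm loc}\cap C_tH^{-1}_{\rm loc}$. As $j$ is arbitrary, \eqref{tail} shows that $\{U_k\}$ is precompact in the same space on every interval $[t',T]$ with $t'>0$.

Pass to a subsequence along which $U_k^\pm\to U^\pm$ in this sense, for both signs. The limits solve \eqref{eq} in distributions on $(0,T)\times\R$. They inherit the bounds of Step 2, as well as \eqref{final}. By \eqref{final} and \eqref{data}, $U^\pm(t)\to u_0$ in $H^{-1}_{\rm loc}$ as $t\downarrow0$. Together with the uniform $H^{-1}$ bound, this proves (ii).

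Finally, let $t_j=\tau_j/2$. The functions $u_j^\pm$ are supported in $|x|<2X_j$. So (f) and \eqref{final} give
\[
\norm{U^+(t_j)-U^-(t_j)}_{L^2(x>-2X_j)}\ge h_j-4\delta_j^{2/3}>0 ,
\]
which is (iii). By weak continuity, $U^+$ and $U^-$ differ as distributions on every $(0,T')\times\R$. This proves the last assertion of the theorem.
\end{proof}

It remains to rewrite our example in the form \eqref{gKdV}.

\begin{proof}[Proof of Corollary~\ref{t:cor}]
Take the coefficients from Theorem~\ref{t:main}. A function $u$ solves \eqref{eq} if and only if $\beta u$ solves \eqref{gKdV} with
\[
a_1=\frac{3\beta'}\beta,\qquad a_2=\frac{a-6\beta'}\beta,\qquad a_3=-3\Big(\frac{\beta'}\beta\Big)^2,\qquad a_4=V-\beta\Big(\frac1\beta\Big)''' .
\]
The stated bounds follow from \eqref{small}, after decreasing $\epsilon$. Multiplication by $\beta$ is an isomorphism of every Sobolev space, global or local. Therefore Theorems~\ref{t:main}, \ref{t:lwp}, and \ref{t:ap} carry over to this equation.
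\end{proof}

\end{document}
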